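# Stability of Rodemich's bound and the value of $K_q(4,2)$ for every $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florath proved $K_8(4,2)=23$ using SAT certificates. We determine $K_q(4,2)$ for every $q$, without computation. The main tool is a sharp stability theorem valid for every length $n$: a code of covering radius $n-2$ that exceeds the integer form of Rodemich's bound by fewer than $\lfloor q/(n-1)\rfloor$ words has a block structure. The theorem also gives thirteen exact values for lengths 5 and 6, and proves a conjecture of Donovan, Grannell and Yazıcı.

## 1. Introduction

Let $K_q(n,R)$ be the least size of a $q$-ary code of length $n$ and covering radius at most $R$. For $n\ge3$ and $q\ge n-1$ write
$$k=n-1,\qquad q=km+r\quad(0\le r<k),\qquad \rho=(k-r)m^2+r(m+1)^2 .$$

Words are elements of $V_1\times\dots\times V_n$, where the $V_i$ are disjoint $q$-sets. Codes may contain repeated words. A *cover* is a code of covering radius at most $n-2$, so every word agrees with some codeword in at least two coordinates.

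Two symbols are *adjacent* if some codeword contains both. A set $X$ is *complete* to $Y$ if every element of $X$ is adjacent to every element of $Y$. A *block system* with sizes $b_1,\dots,b_k\ge1$ is a family of partitions
$$V_i=A_{1,i}\sqcup\dots\sqcup A_{k,i},\qquad |A_{t,i}|=b_t,$$
such that $A_{t,i}$ is complete to $A_{t,j}$ whenever $i\ne j$. By the pigeonhole principle, a code with a block system is a cover.

Let $c_n(b)$ be the least number of $b$-ary words of length $n$ that show all $b^2$ pairs in every two coordinates. Put $\gamma_n(b)=c_n(b)-b^2$. This is zero exactly when an orthogonal array of length $n$ and order $b$ exists. The standard construction (see [5]) gives
$$K_q(n,n-2)\le U(n,q):=\min_{b_1+\dots+b_k=q}\ \sum_t c_n(b_t).$$

### Previous results

Rodemich [2] proved $K_q(n,n-2)\ge q^2/(n-1)$. Haas, Schlage-Puchta and Quistorff [3] reproved this using transversals, a method extended in [4].

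For $n=4$, Rodemich's bound meets the construction unless $4\le q\le8$ or $16\le q\le20$. The values for $q\le5$ are classical [12], and I claim no novelty for $q=6$ (see [5, 6]). Florath [1] settled $q=8$ by showing, with SAT certificates, that a 22-word cover would have a block system with sizes $3,3,2$. To my knowledge the other six cases were open:

| $q$ | 7 | 16 | 17 | 18 | 19 | 20 |
|---|---|---|---|---|---|---|
| previous bounds [5, 6] | 17–19 | 86–87 | 97–99 | 109–111 | 121–123 | 134–135 |
| this paper | **19** | **87** | **99** | **111** | **123** | **135** |

Marosi's recent update of the tables [7] improves no lower bound with $R=n-2$.

Donovan, Grannell and Yazıcı [8] study maximal sets of $n-2$ mutually orthogonal partial Latin squares of order $q$. These are the covers with minimum distance at least $n-1$. They conjecture that, for large $q$, the smallest ones have $\rho$ words and are unions of $k$ orthogonal arrays. They prove this for $n=4,5$; the case $n=3$ goes back to Horák and Rosa.

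### New results

**Theorem 1 (stability).** Every cover has at least $\rho$ words, and every cover with fewer than $\rho+m$ words has a block system. The threshold is sharp: if $m\ge2$ and $K_q(n,n-2)=\rho$, then some cover with $\rho+m$ words has no block system.

The bound $\rho$ is Rodemich's bound in integer form. The structural statement is the new part.

**Corollary 2.** A cover has exactly $\rho$ words if and only if it is a union of $k-r$ orthogonal arrays of order $m$ and $r$ of order $m+1$, on disjoint symbol sets. In particular, the conjecture of [8] holds for any number of squares.

**Theorem 3.** For every $q\ge1$,
$$K_q(4,2)=\begin{cases}4q-9,&4\le q\le 8,\\ 12q-105,&16\le q\le20,\\ \lceil q^2/3\rceil,&\text{otherwise.}\end{cases}$$

**Theorem 4.**

(a) $K_q(5,3)=U(5,q)$ for all $q\ge15$. In particular:

| $q$ | 15 | 21 | 22 | 23 | 24 | 25 | 26 | 27 |
|---|---|---|---|---|---|---|---|---|
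| $K_q(5,3)$ | 59 | 114 | 124 | 138 | 148 | 162 | 172 | 186 |

(b) $K_{24}(6,4)=119$, and $K_q(6,4)=12q-175$ for $q=27,29,31,33$.

(c) If $m=2$ and $n\ge5$, then $K_q(n,n-2)\ge\rho+2$. If $m\in\{3,4\}$ and $n\ge6$, then $K_q(n,n-2)\ge\rho+3$.

For $37\le q\le43$, the value in (a) depends on the unknown number $c_5(10)\in\{100,101,102\}$. Part (c) raises, for example, the lower bounds on $K_q(6,4)$ for $q=12,13,14,15$ from $30,35,40,46$ (see [7]) to $32,37,42,48$.

### Results used

Theorem 1 is proved from scratch. Theorems 3 and 4 use the following published facts.

- $K_5(4,2)=11$ [6, 12].
- $\gamma_4(2)=\gamma_4(6)=1$, and $\gamma_4(b)=0$ otherwise [9, 10].
- $\gamma_5(2)=\gamma_5(3)=2$ and $\gamma_5(6)=3$ [9], and $\gamma_5(b)=0$ for $b\notin\{2,3,6,10\}$ [10].
- $\gamma_5(10)\le2$. This follows by filling the hole in Brouwer's four orthogonal Latin squares of order 10 with a hole of order 2 [11].
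- $\gamma_6(3)=\gamma_6(4)=3$ [9], and $\gamma_6(5)=\gamma_6(7)=0$ [10].

Note that $\gamma_n(b)$ is nondecreasing in $n$.

## 2. Proof of the stability theorem

For integers $b_1,\dots,b_k$ with sum $q$, expanding gives
$$\sum_t b_t^2=\rho+\sum_t(b_t-m)(b_t-m-1).\tag{1}$$
Each term of the last sum is nonnegative and even. Since $(b-m)(b-m-1)+b=(b-m)^2+m$, we also get
$$\sum_t b_t^2+b_s\ge\rho+m\qquad\text{for every }s.\tag{2}$$

Fix a cover with $M$ words. We call the symbols *vertices* and the sets $V_i$ *parts*. The *weight* $w(v)$ is the number of codewords containing $v$, and $N_j(v)$ is the set of neighbours of $v$ in $V_j$. Thus $|N_j(v)|\le w(v)$, and each part has total weight $M$.

An *independent set* is a set of pairwise nonadjacent vertices from distinct parts. The covering property says that there is no independent $n$-set. This has two consequences.

**(P1)** The neighbourhoods of an independent $k$-set cover the remaining part. Hence such a set has total weight at least $q$.

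**(P2)** If $I$ is an independent $(n-2)$-set, then the vertices with no neighbour in $I$ in one remaining part are complete to those in the other.

### Step 1. A greedy choice

This step follows the transversal approach of [3]. Build an independent set $v_1,v_2,\dots$, each time adding an admissible vertex of least weight. The process stops at some $v_h$ with $h\le k$.

Let $V_j$ be an unused part. Let $b_t$ count the vertices of $V_j$ whose first neighbour in the sequence is $v_t$, and put $b_t=0$ for $h<t\le k$. Then $\sum b_t=q$ and $b_t\le w(v_t)$ for $t\le h$. Each vertex counted by $b_t$ was admissible at step $t$, so its weight is at least $w(v_t)$. Therefore
$$M\ge\sum_{t\le h} b_t\,w(v_t)\ge\sum_t b_t^2\ge\rho.\tag{3}$$

From now on assume $M<\rho+m$, and put $e=M-\sum b_t^2$. By (2),
$$0\le e<b_t\qquad(1\le t\le k).\tag{4}$$
So every $b_t$ is positive and $h=k$. By (3) and (4), $w(v_t)=b_t$ for all $t$.

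### Step 2. Frames and moves

A *frame* is any independent $k$-tuple $(v_1,\dots,v_k)$ with $w(v_t)=b_t$ for all $t$. Its *hole* is the part it misses. Step 1 produced a frame.

Consider a frame with hole $V_j$. Its total weight is $q$, so (P1) gives
$$V_j=N_j(v_1)\sqcup\dots\sqcup N_j(v_k),\qquad |N_j(v_t)|=b_t.\tag{5}$$
If $z\in N_j(v_t)$, then by (5), replacing $v_t$ with $z$ gives an independent set. Hence $w(z)\ge b_t$, by (P1). Summing the weights in $V_j$,
$$\sum_t\ \sum_{z\in N_j(v_t)}\bigl(w(z)-b_t\bigr)=e,\quad\text{with all terms nonnegative.}\tag{6}$$

Since $e<b_t$, each $N_j(v_t)$ contains a vertex $z$ of weight exactly $b_t$. Replacing $v_t$ with such a $z$ gives a new frame, and we call this a *move*. Thus every vertex of every frame can be moved into the hole.

### Step 3. Moves preserve neighbourhoods

**Lemma 5.** If a move replaces $v\in V_i$ with $v'\in V_j$, then $N_l(v)=N_l(v')$ for all $l\notin\{i,j\}$.

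*Proof.* Put $x_0=v$ and $x_2=v'$. Let $x_1$ be the vertex of the frame in $V_l$, and let $I$ be the set of its other $k-2$ vertices.

Keep $I$ fixed and move the remaining two vertices alternately, both forwards and backwards. This gives a sequence $(x_p)_{p\in\mathbb Z}$ in which each $F_p=I\cup\{x_p,x_{p+1}\}$ is a frame, and $x_p$ is adjacent to $x_{p+2}$. The part containing $x_p$ has period 3 in $p$, and $w(x_p)$ has period 2.

Inside the part containing $x_p$, define:

- $U_p$, the set of vertices with no neighbour in $I$;
- $X_p$, the set of neighbours of $x_{p-2}$;
- $Y_p$, the set of neighbours of $x_{p+2}$.

Applying (5) to $F_{p-2}$ and $F_{p+1}$ gives
$$U_p=X_p\sqcup Y_{p-3}=X_{p+3}\sqcup Y_p,\qquad |X_p|=|Y_p|=w(x_p).\tag{7}$$
So neither $Y_p$ nor $X_{p+2}$ contains a neighbour of $I\cup\{x_{p+1}\}$. By (P2),
$$Y_p\text{ is complete to }X_{p+2}.\tag{8}$$

Let $d_p=|X_p\setminus Y_p|=|Y_p\setminus X_p|$. Since $x_p\in X_p\cap Y_p$, we have $d_p\le w(x_p)-1$. Choose $p$ with $d=d_p$ maximal, and suppose $d\ge1$. Put $\alpha=w(x_p)$ and $\beta=w(x_{p+1})$. Each of the three sets $U_{p-1},U_p,U_{p+1}$ has size $\alpha+\beta$.

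Let $z\in X_p\setminus Y_p=X_p\cap X_{p+3}$. By (8) and (7), $z$ is adjacent to all of
$$Y_{p-2}\cup Y_{p+1}=U_{p+1}\setminus(X_{p+1}\setminus Y_{p+1}).$$
Hence $w(z)\ge\alpha+\beta-d_{p+1}\ge\alpha+1$.

Let $z\in Y_p\setminus X_p=Y_p\cap Y_{p-3}$. Likewise, $z$ is adjacent to all of
$$X_{p+2}\cup X_{p-1}=U_{p-1}\setminus(Y_{p-1}\setminus X_{p-1}).$$
Hence $w(z)\ge\alpha+\beta-d_{p-1}\ge\beta+(\alpha-d)$.

Now apply (6) to $F_{p-2}$. There a vertex $z\in X_p$ contributes $w(z)-\alpha$, and a vertex $z\in Y_{p-3}$ contributes $w(z)-\beta$. So
$$e\ge d+d(\alpha-d)=\alpha+(d-1)(\alpha-d)\ge\alpha,$$
contradicting (4).

Thus $X_p=Y_p$ for all $p$. By (7), $N_l(x_0)=U_1\setminus X_1=U_1\setminus Y_1=N_l(x_2)$. ∎

### Step 4. The blocks

Given a frame, define
$$A_{t,i}=\begin{cases}N_i(v_t),&v_t\notin V_i,\\ V_i\setminus\bigcup_{s\ne t}N_i(v_s),&v_t\in V_i.\end{cases}$$

These sets do not change when a vertex $v_t$ moves from $V_i$ to $V_j$. In the other parts this follows from Lemma 5. In $V_i$ and $V_j$, the sets with index $s\ne t$ are neighbourhoods of unmoved vertices. The set with index $t$ is the complement of their union both before and after the move, by definition or by (5).

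Fix $t$ and $i\ne j$. We can reach a frame with $v_t\in V_i$ and hole $V_j$: vacate $V_i$, move $v_t$ there, and vacate $V_j$, skipping any unnecessary move. In that frame, (5) shows that $A_{1,j},\dots,A_{k,j}$ partition $V_j$ with sizes $b_1,\dots,b_k$. Applying (P2) to $\{v_s:s\ne t\}$ shows that $A_{t,i}$ is complete to $A_{t,j}$. So these sets form a block system.

### Equality and sharpness

Suppose $M=\rho$. By (1) and (3), every $b_t$ is $m$ or $m+1$, and $M=\sum b_t^2$. In any two coordinates, the $M$ words must show all $M$ pairs that lie within blocks. So each such pair occurs exactly once, and no other pair occurs. This proves Corollary 2, whose converse direction is immediate.

For sharpness, take such a code with $m\ge2$, numbered so that $b_2=m$. Choose distinct $z,z'\in A_{1,1}$, and choose $y\in A_{2,1}$. Replace $z$ with $z'$ throughout. Then add copies of the $m$ words containing $y$, with $y$ replaced by $z$.

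The new code has $\rho+m$ words. Its adjacency graph has $k$ components, each complete multipartite, so it is a cover. Blocks are connected, so the blocks of a block system would have to be these components. But the first component has fewer vertices in $V_1$ than in $V_2$. This completes the proof of Theorem 1. ∎

## 3. The cost of a block system

One codeword may supply pairs to several blocks, so a block system does not immediately give $M\ge\sum c_n(b_t)$. In this section we take any code with a block system, allowing any number of blocks, and put $e=M-\sum b_t^2\ge0$.

**Lemma 6.** If $e\le2$, then $\gamma_n(b_t)\le e$ for every $t$.

*Proof.* Let $b=b_t$, and let $S_i$ be the set of codewords whose $i$th entry lies in $A_{t,i}$. For $i\ne j$, counting the pairs needed by this block and by the others gives
$$|S_i\cap S_j|\ge b^2,\qquad |S_i\cup S_j|\le b^2+e.$$

If $|\bigcup S_i|\le b^2+e$, we are done: take those words and overwrite their entries outside the block. So assume the union is larger. Then the $S_i$ are not all equal, and none has size $b^2+e$. This forces $e=2$ and $|S_i|\le b^2+1$ for all $i$.

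We claim that some $b^2$-set $S$ lies in every $S_i$. This is clear if some $|S_i|=b^2$. Otherwise, say $S_1\ne S_2$, and put $S=S_1\cap S_2$ and $T=S_1\cup S_2$. Every $S_i\not\subseteq T$ satisfies $S_i\cap T=S$, and at least one such $S_i$ exists. Every $S_j\subseteq T$ meets that $S_i$ in at least $b^2$ words, so it also contains $S$.

Thus, in each coordinate, at most one word outside $S$ has its entry in the block. All these entries fit into a single word, so $c_n(b)\le b^2+1$. ∎

Now let $n\in\{4,5\}$. We distribute the codewords among the blocks.

- Suppose two blocks each contain at least two entries of a codeword. Give each of them the corresponding partial word, called a *patch*. Its *support* has between $2$ and $n-2$ coordinates.
- Any other codeword supplies pairs to at most one block. Give it to that block, or to any block if there is none. Overwrite its other entries to obtain a *full word* of that block.

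If block $t$ receives $p_t$ full words and $x_t$ patches, these show all its pairs, and
$$e=\sum_t\varepsilon_t,\qquad\text{where }\varepsilon_t=p_t+\tfrac12x_t-b_t^2 .$$

**Lemma 7.** Let $n\in\{4,5\}$. Each block has $\varepsilon\ge0$, and $\varepsilon=0$ only if it has no patches. If $\varepsilon\le1$, then one of the following holds:

1. $\gamma_n(b)\le\varepsilon$;
2. $\varepsilon=1$, $\gamma_n(b)=2$, and the block has exactly two patches, whose supports share at least two coordinates.

In particular, $\varepsilon\ge\min\{\gamma_n(b),1\}$ for every block.

*Proof.* We may assume $\varepsilon\le1$.

*Case $p>b^2$.* Then $x=0$, $\varepsilon=1$ and $\gamma_n(b)\le1$.

*Case $p=b^2-d$ with $d\ge1$.* Every pair of coordinates lies in at least $d$ supports. So $x\ge6d$ if $n=4$, and $x\ge10d/3$ if $n=5$. This forces $n=5$, $d=1$, $x=4$ and $\varepsilon=1$.

Extend each patch to three coordinates. The supports are then four triangles covering the complete graph on five points, with two surplus edges. The surplus has even degree at every point, so it is one edge taken twice. Hence each coordinate $i$ of each patch lies in a coordinate pair covered by that support alone.

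In those two coordinates, the full words show each pair exactly once, except for the pair on the patch. So the $i$th entry of the patch is the unique symbol occurring $b-1$ times in column $i$ of the full words. All four patches therefore agree where they overlap. They merge into one word, and $\gamma_n(b)=0$.

*Case $p=b^2$.* Then $x=2\varepsilon\le2$ and $\gamma_n(b)\le x$. If two supports share two coordinates, then (1) or (2) of the lemma holds. Otherwise, any two columns of the full words miss at most one pair.

Call a column *balanced* if each symbol occurs $b$ times in it. Two balanced columns cannot miss exactly one pair, because the unique repeated pair would have to agree with the missing pair in both entries. A column lying in at most one support misses no pair with another column outside that support, so it is balanced.

If all columns are balanced, then $\gamma_n(b)=0$. Otherwise $x=2$, and the two supports meet exactly in the unbalanced column. A symbol occurring fewer than $b$ times in that column misses a pair with every other column, so both patches contain it. The patches merge, and $\gamma_n(b)\le1=\varepsilon$. ∎

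Since $\gamma_4\le1$, restricting to four coordinates and applying Lemma 7 gives
$$M\ge\sum_t c_4(b_t)\qquad\text{for every } n\ge4.\tag{9}$$

## 4. Proofs of Theorems 3 and 4

We use the inequalities
$$c_4(b)\ge4b-3,\qquad c_4(b)\ge12b-35.\tag{10}$$
They hold because $(b-1)(b-3)$ and $(b-5)(b-7)$ are negative only at $b=2$ and $b=6$ respectively, where they equal $-1$. The first is an equality for $b=1,2,3$, and the second for $b=5,6,7$.

### Proof of Theorem 3

The cases $q\le2$ are trivial. For $q\ge3$ we have $\rho=\lceil q^2/3\rceil$. Outside the two exceptional ranges, the partition of $q$ into three nearly equal parts avoids 2 and 6, so $U(4,q)=\rho$. Inside the ranges, parts from $\{1,2,3\}$ or $\{5,6,7\}$ give the stated upper bounds.

For $q=4,7,8,16,17,18,19,20$, the claimed value exceeds $\rho$ by $1,2,1,1,2,3,2,1$ respectively. In each case this is at most $m$. A smaller cover would therefore have a block system by Theorem 1, contradicting (9) and (10).

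The case $q=5$ is known, and $q=6$ is proved in Section 5. ∎

### Proof of Theorem 4

**(c)** A counterexample has a block system, by Theorem 1.

If $m=2$ and $M\le\rho+1$, then (1) shows that the smallest block has size 2. Lemma 6 gives $\gamma_n(2)\le1$, which is false.

If $m\in\{3,4\}$ and $M\le\rho+2$, then (1) leaves two possibilities. Either the smallest block has size $m$ and $e\le2$, or it has size $m-1$ and $e=0$. Lemma 6 gives $\gamma_n(m)\le2$ or $\gamma_n(m-1)=0$. Both are false.

**(b)** For $q=24$, part (c) gives the lower bound $116+3$, and sizes $4,5,5,5,5$ attain it.

For $q=27,29,31,33$, five parts from $\{5,7\}$ give $12q-175$ words. This is at most $\rho+4<\rho+m$, so Theorem 1, (9) and (10) give the matching lower bound.

**(a)** Unless $q=15$, $21\le q\le27$ or $37\le q\le43$, the partition into four nearly equal parts avoids $2,3,6,10$, and $U(5,q)=\rho$.

*The case $q=15$.* Here $\rho=57$ and $m=3$, and sizes $3,4,4,4$ give 59 words. A smaller cover would have a block system with these sizes and $e\le1$, by Theorem 1 and (1). This contradicts Lemma 6.

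*The range $21\le q\le27$.* For even $q$, parts from $\{5,7\}$ give $12q-140$ words. For odd $q$, one part 6 and three parts from $\{5,7\}$ give $12q-138$ words. These values are at most $\rho+5\le\rho+m$. So a smaller cover has a block system, and
$$M=12q-140+\sum_t\bigl[(b_t-5)(b_t-7)+\varepsilon_t\bigr].$$

Since $\gamma_5(6)=3$, Lemma 7 gives $\varepsilon_t\ge3/2$ when $b_t=6$. Thus a bracket is at least $0$ for $b_t\in\{5,7\}$, at least $1/2$ for $b_t=6$, and at least $3$ otherwise. This settles even $q$.

If $q$ is odd and $M\le12q-139$, then all sizes lie in $\{5,6,7\}$, with at most two sixes. By parity there is exactly one. Then $e=M-(12q-141)\le2$, contradicting Lemma 6.

*The range $37\le q\le43$.* Let $\gamma=\gamma_5(10)$. If $\gamma=0$, then $U(5,q)=\rho$, so assume $\gamma\in\{1,2\}$. Use parts from $\{9,11\}$, together with one part 10 when $q$ is odd. This gives $20q-396$ words, or $20q-395$ when $q$ is odd and $\gamma=2$.

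These values are at most $\rho+4<\rho+m$. So a smaller cover has a block system, and
$$M=20q-396+\sum_t\bigl[(b_t-9)(b_t-11)+\varepsilon_t\bigr].$$
Every bracket is nonnegative by Lemma 7. It remains to exclude the case where $q$ is odd, $\gamma=2$ and all brackets vanish.

In that case one or three blocks have size 10. Each satisfies alternative 2 of Lemma 7, and the other blocks have no patches. Every patch has a partner in another block, cut from the same codeword. So there are three blocks of size 10, and every two of them share a codeword. Each has two coordinates common to its two supports, and these three coordinate pairs must be disjoint. This is impossible with five coordinates. ∎

## 5. The boundary case $K_6(4,2)\ge15$

This case lies just outside Theorem 1. Suppose there is a cover with $n=4$, $q=6$ and $M=14$.

Four words can be split into two pairs in exactly three ways. Two balanced binary columns on four words show all pairs unless they induce the same splitting, in which case we call them *equal*.

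### Every weight is at least 2

A vertex of weight 0 would make the other three coordinates a cover with $(n,q)=(3,6)$. That needs 18 words.

Suppose a vertex of $V_1$ lies only in the codeword $c$. Delete $c$ and the first coordinate. In the remaining words, replace each occurrence of a symbol of $c$ with any other symbol of its part. The result is a 13-word cover with $(n,q)=(3,5)$. By Corollary 2, it is a union of orthogonal arrays of orders 2 and 3.

If any replacement was needed, a different choice would create a vertex of weight 4, which is impossible. So all four symbols of $c$ have weight 1, and the same argument applies to each coordinate. The four words through the vertices of weight 2 then form a binary orthogonal array of length 4. This contradicts $c_4(2)=5$.

### Frames

Call a vertex *light* if it has weight 2, and *heavy* otherwise. Each part has at most two heavy vertices. If it has two, both have weight 3.

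A *frame* now means an independent triple of light vertices. Property (5) still holds, with all $b_t=2$. A vertex of a frame can be moved unless both its neighbours in the hole are heavy, in which case we call it *stuck*.

### Case 1: there is no frame

Each light vertex $u$ has a light non-neighbour $v$ in any other part. Their neighbourhoods contain all light vertices of any third part. Hence each part has exactly four light vertices, and light vertices have only light neighbours.

In any three coordinates, the eight words on light vertices form a cover with $(n,q)=(3,4)$. By Corollary 2, they split into two binary orthogonal arrays. Any two coordinates determine this splitting. So each half is a binary orthogonal array of length 4, a contradiction.

### Case 2: frames exist, and none has a stuck vertex

Take a frame with hole $V_4$, say. One of the three pairs in (5) consists of two light vertices $a,a'$. Moving to $a$ or to $a'$ gives two frames that differ in one vertex only.

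By moving the two shared vertices, we can put the hole in any $V_l$ with $l\le3$. So $N_l(a)=N_l(a')$ is a 2-set, and it contains a light vertex $z_l$ belonging to a frame.

On the four words through $a$ and $a'$, columns $1,2,3$ are thus balanced, binary and not equal to column 4. So two of them, $l$ and $l'$, are equal. Then $z_l$ has only one neighbour in $V_{l'}$. But $z_l$ lies in a frame with hole $V_{l'}$, contradicting (5).

### Case 3: some frame has a stuck vertex

Let the frame be $(u,v,x)\in V_1\times V_2\times V_3$, with $x$ stuck. Put $C_i=N_i(x)$ for $i=1,2,4$. Then $C_4$ is heavy, while $A_4=N_4(u)=\{a,a'\}$ and $B_4=N_4(v)$ are light.

Moving $u$ or $v$ and applying (5) gives $V_i=A_i\sqcup B_i\sqcup C_i$ for $i=1,2$, where:

- $A_1=\{u,u'\}$ is the neighbourhood in $V_1$ of each vertex of $A_4$, and $B_1=N_1(v)$;
- $B_2=\{v,v'\}$ is the neighbourhood in $V_2$ of each vertex of $B_4$, and $A_2=N_2(u)=\{y,y'\}$.

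The situation is symmetric under exchanging $(u,V_1,A)$ with $(v,V_2,B)$. Let $W_A$ and $W_B$ be the sets of four words through $A_4$ and $B_4$. In coordinates $1,2,4$, the words of $W_A$ are
$$(u,y,a),\quad(u,y',a'),\quad(u',s,a),\quad(u',s',a'),\qquad\text{with } s,s'\ne v.$$

**Claim.** $s=y'$ and $s'=y$.

Apply (P2) to $\{a,x\}$ and $\{a',x\}$. It shows that $B_1$ is complete to $\{v,v',y'\}\setminus\{s\}$ and to $\{v,v',y\}\setminus\{s'\}$.

Suppose $s\ne y'$. Then $y'$ is adjacent to all of $B_1\cup\{u\}$, so it is heavy. If $s'=v'$, then $y$ is heavy for the same reason, and $v'$ is heavy because it is adjacent to all of $B_4\cup\{a'\}$. That makes three heavy vertices in $V_2$, so $s'\ne v'$.

Hence $B_1$ is complete to $\{v,v',y'\}$, and both its vertices have weight 3. It follows that $s'=y$ and that $u'$ is light. But then $u',y',x$ and any vertex of $B_4$ form an independent 4-set. So $s=y'$, and in the same way $s'=y$. This proves the claim.

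Thus $W_A$, and symmetrically $W_B$, is a binary orthogonal array in coordinates $1,2,4$.

For $l\in\{1,2,4\}$, let $Z_l$ be the set of vertices of $V_3$ that are not adjacent to both vertices of $C_l$. Then $|Z_l|\ge3$, and $|Z_l|\ge4$ if $C_l$ contains a light vertex. For $\{i,j,l\}=\{1,2,4\}$, (P2) gives
$$Z_l\subseteq N_3(p)\cup N_3(p')\qquad\text{for all light }p\in A_i,\ p'\in B_j.\tag{11}$$
If $C_l$ contains a light vertex, (11) is therefore a partition of $Z_l$ into two pairs. Up to symmetry, three subcases remain.

**(i) Neither $C_1$ nor $C_2$ contains a light vertex.** Then all the sets $A_i$ and $B_i$ are light. Choose a light $z\in Z_4$. By (11), it is adjacent to all of $A_1$ or to all of $B_2$. By symmetry assume the former, so both its words lie in $W_A$.

These two words agree in some coordinate $i\in\{1,2,4\}$, so $z$ is not adjacent to some $p\in A_i$. Also, $z$ has no neighbour in $B_j\cup C_l$. This contradicts (11).

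**(ii) $C_1$ contains a light vertex and $C_2$ does not.** Then $A_2,B_2,A_4,B_4$ are light. By (11) with $l=1$, column 3 takes its values in disjoint pairs $A_3$ on $W_A$ and $B_3$ on $W_B$. On each of $W_A$ and $W_B$ it is balanced and equal to neither column 2 nor column 4. So it equals column 1.

At least two vertices of $A_1\cup B_1$ are light. By (11), they confine $Z_4$ to two different 3-subsets of $A_3\cup B_3$. So $|Z_4|\le2$, a contradiction.

**(iii) Both $C_1$ and $C_2$ contain a light vertex.** Apply (11) to $v$ with each vertex of $A_4$, and to $u$ with each vertex of $B_4$. Again column 3 takes its values in disjoint pairs $A_3$ on $W_A$ and $B_3$ on $W_B$, and $Z_1=Z_2=A_3\sqcup B_3$. On $W_A$, column 3 is balanced and equal to neither column 1 nor column 4. So it equals column 2.

A light vertex of $A_2$ would now give $|Z_1|\le3$ in (11). So $A_2$ is heavy and $C_2$ is light. Symmetrically, $C_1$ is light. Hence no vertex of $C_1\cup C_2$ has a neighbour in $A_3\cup B_3$.

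Apply (P2) to a vertex of $C_1$ and a vertex of $B_4$. Their common non-neighbours in $V_3$ form $A_3$. They have at least two common non-neighbours in $V_2$. None of these lies in $B_2$, and none lies in $C_2$, since they are complete to $A_3$. So $A_2$ is complete to $A_3$.

Columns 2 and 3 are equal on $W_A$, so each vertex of $A_3$ needs a third word and is heavy. Symmetrically, $B_3$ is heavy. This gives four heavy vertices in $V_3$, a contradiction. ∎

## References

1. A. Florath, *A Lean-certified proof of $K_8(4,2)=23$*, arXiv:2606.16688.
2. E. R. Rodemich, *Coverings by rook domains*, J. Combin. Theory 9 (1970), 117–128.
3. W. Haas, J.-C. Schlage-Puchta and J. Quistorff, *Lower bounds on covering codes via partition matrices*, J. Combin. Theory Ser. A 116 (2009), 478–484.
4. W. Haas, I. Halupczok and J.-C. Schlage-Puchta, *Lower bounds for $q$-ary codes with large covering radius*, Electron. J. Combin. 16 (2009), R133.
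5. G. Kéri and P. R. J. Östergård, *Bounds for covering codes over large alphabets*, Des. Codes Cryptogr. 37 (2005), 45–60.
6. G. Kéri, *Tables for bounds on covering codes*, online tables, last revised 2011.
7. M. Marosi, *New upper and lower bounds on covering codes $K_q(n,R)$ for alphabets of size $5\le q\le21$*, arXiv:2608.19872.
8. D. M. Donovan, M. J. Grannell and E. Ş. Yazıcı, *On the minimum number of entries in a set of maximal mutually orthogonal partial Latin squares*, arXiv:2611.13961.
9. J. I. Kokkala, K. Meagher, R. Naserasr, K. J. Nurmela, P. R. J. Östergård and B. Stevens, *On the structure of small strength-2 covering arrays*, arXiv:1901.03594.
10. C. J. Colbourn and J. H. Dinitz (eds.), *Handbook of Combinatorial Designs*, 2nd ed., Chapman & Hall/CRC, 2007.
11. A. E. Brouwer, *Four MOLS of order 10 with a hole of order 2*, J. Statist. Plann. Inference 10 (1984), 203–205.
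12. G. Cohen, I. Honkala, S. Litsyn and A. Lobstein, *Covering Codes*, North-Holland, 1997.
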